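\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rI}{\mathrm{I}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\supp}{supp}

\title[Dihedral Springer correspondences via a recurrence]
{Springer correspondences for dihedral groups via a three-term recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Achar and Aubert classified the Springer correspondences of a dihedral
group by running the Lusztig--Shoji algorithm one class at a time. We give
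a short proof of their theorem in which the algorithm is never run. Each
column of the matrix of Green functions satisfies a three-term recurrence
with basic solutions $q^i$ and $q^{-i}$, and both the classification and
the existence statement can be read off from this. The same argument
replaces their sufficient condition for existence by a necessary and
sufficient one.
\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

The Green functions of a finite reductive group can be computed from a
matrix equation $P\Lambda P^t=\Omega$, by an algorithm of Shoji~\cite{S}
and Lusztig~\cite[\S24]{L}. Here $\Omega$ depends only on the Weyl group
$W$, and the Springer correspondence supplies an ordered partition of
$\Irr(W)$ for which $P$ must be block triangular and $\Lambda$ block
diagonal. The equation still makes sense for other reflection groups
(see~\cite{GM}), although there is then no geometry to supply the
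partition.

Achar and Aubert~\cite{AA} proposed to call a partition a Springer
correspondence if it and the resulting matrices have certain integrality
and positivity properties familiar from the geometric case. Their main
theorem determines these partitions for the dihedral group $\rI_2(m)$. Its
proof is an induction on the classes of the partition. At each step one
computes what remains of $\Omega$ after eliminating the lower classes, and
then solves a linear system, case by case, by evaluating or differentiating
it at $q=1$. We know of no other proof of the full theorem. The closest
later work is that of Higuchi~\cite{H}, who for odd $m$ interprets these
partitions using graded modules over a skew group algebra, and classifies
the preorders on $\Irr(W)$ satisfying an Ext-orthogonality condition.

The proof given here uses $\Omega^{-1}$ in place of $\Omega$. Up to a
scalar, $\Omega^{-1}$ is multiplication by the class function $\det(q-w)$.
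This fact, and the resulting orthogonality of the columns of $P$, are
known: see Kato~\cite[\S2]{K} and Ciubotaru--He~\cite[\S2]{CH}. Our
observation is that for a dihedral group they reduce the whole theorem to
the recurrence
\[
v_{i-1}+v_{i+1}=(q+q^{-1})v_i,
\]
which is the same for every class and every partition. A solution of this
recurrence with end values $1$ and $0$, or $1$ and $1$, cannot consist of
Laurent polynomials unless the ends are adjacent. Together with one sign
check, this determines the possible partitions. Existence comes down to the
fact that $q^i$ and $q^{-i}$ are solutions. There is no induction on
classes, and neither $\Omega$ nor $\Lambda$ has to be tabulated. The
formulas for $P$ that we verify are those found in~\cite{AA}, but no result
of that paper is assumed.

Section~\ref{sect:LS} contains the definitions and the reformulation of the
matrix equation. The theorem is stated in Section~\ref{sect:dihedral} and
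proved in Section~\ref{sect:proof}. Section~\ref{sect:max} records a
consequence of the sharper existence criterion that the proof provides.
References to numbered parts of~\cite{AA} are to the preprint version.

\section{The Lusztig--Shoji equation}
\label{sect:LS}

Let $W$ be a finite real reflection group on $V$, with sign character
$\epsilon$, degrees $e_1,\dots,e_{\dim V}$, and $N^*$ reflections. Class
functions will take values in $\mathbb{R}(q)$. The set $\Irr(W)$ is an
orthonormal basis for the form
$\langle f,g\rangle=|W|^{-1}\sum_w f(w)g(w)$. Put
\[
\Delta(w)={\det}_V(q-w),\qquad p=\prod_j(q^{e_j}-1),\qquad
R(f)=p\,\langle f/\Delta,\epsilon\rangle .
\]
For $\chi\in\Irr(W)$, the polynomial $R(\chi)\in\N[q]$ is the \emph{fake
degree} of $\chi$, and its order of vanishing at $q=0$ is denoted $b_\chi$.
The matrix $\Omega$, indexed by $\Irr(W)$, has entries
\begin{equation}\label{eqn:Omega}
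\omega_{\chi,\psi}=q^{N^*}R(\chi\psi\epsilon)
=q^{N^*}p\,\langle\chi/\Delta,\psi\rangle .
\end{equation}
The next two definitions come from~\cite[\S2]{AA}. Special characters and
families are taken with respect to the Iwahori--Hecke algebra with equal
parameters.

\begin{defn}
A \emph{Lusztig--Shoji datum} consists of a partition of $\Irr(W)$ into
\emph{classes}, a total order on the classes, and numbers $a_\cC\in\N$ with
$a_\cC\ge a_{\cC'}$ whenever $\cC<\cC'$. Write $\supp\chi$ for the class
containing $\chi$, and $a(\chi)=a_{\supp\chi}$. A \emph{system of Green
functions} is a pair of matrices $(P,\Lambda)$ over $\Q(q)$ such that
$P\Lambda P^t=\Omega$, the matrix $\Lambda$ is block diagonal with respect
to the partition, and
\begin{equation}\label{eqn:shape}
P_{\chi,\psi}=\delta_{\chi,\psi}\,q^{a(\psi)}
\qquad\text{whenever }\supp\chi\le\supp\psi .
\end{equation}
\end{defn}

Each datum has exactly one system of Green functions; see
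Remark~\ref{rmk:unique}.

\begin{defn}\label{defn:springer}
A datum is a \emph{Springer correspondence} if the following hold.
\begin{enumerate}
\item[(S1)] On each class $\cC$, the minimum of $b$ equals $a_\cC$ and is
attained only once, at the \emph{Springer representation} of $\cC$.
\item[(S2)] All special characters are Springer representations.
\item[(S3)] If $\psi$ is special and $\chi$ is in its family, then
$\supp\chi\le\supp\psi$.
\item[(S4)] $P$ has entries in $\N[q]$, and $\Lambda$ has entries in
$\Z[q]$.
\item[(S5)] $q^{a(\chi)}$ divides $P_{\chi,\psi}$ for all $\chi$ and $\psi$.
\end{enumerate}
\end{defn}

We regard a column vector $u=(u(\chi))_{\chi\in\Irr(W)}$ as a linear form
on class functions, and call it \emph{harmonic at $\chi$} if
$u(\Delta\chi)=0$. The following is a variant of the orthogonality
relations in~\cite[\S2]{K} and~\cite[\S2]{CH}.

\begin{prop}\label{prop:harm}
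A matrix $P$ over $\Q(q)$ satisfying~\eqref{eqn:shape} belongs to a system
of Green functions if and only if, for every $\psi$, the column of $P$
indexed by $\psi$ is harmonic at all $\chi$ with $\supp\chi>\supp\psi$.
\end{prop}

\begin{proof}
Let $L=(\langle\Delta\chi,\psi\rangle)_{\chi,\psi}$ be the symmetric matrix
of multiplication by $\Delta$, so that $(Lu)(\chi)=u(\Delta\chi)$.
By~\eqref{eqn:Omega}, $\Omega=q^{N^*}p\,L^{-1}$. Hence
$\Lambda=P^{-1}\Omega(P^t)^{-1}$ is block diagonal if and only if $P^tLP$
is.

The matrices whose $(\chi,\psi)$ entry vanishes whenever
$\supp\chi>\supp\psi$ form an algebra $\cT$, which contains $P^t$ and its
inverse. Being symmetric, $P^tLP$ is block diagonal if and only if it lies
in $\cT$. This is equivalent to $LP\in\cT$, which is the stated condition.
\end{proof}

\begin{rmk}\label{rmk:unique}
The unknown entries of each column thus solve a linear system whose matrix
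is a principal submatrix of $L$. All such submatrices are invertible, since
$L$ is $q^{\dim V}I$ plus terms of lower degree. This recovers the
existence and uniqueness of $(P,\Lambda)$; compare
\cite[Proposition~2.2]{GM}.
\end{rmk}

\section{The dihedral groups}
\label{sect:dihedral}

From now on $W=\rI_2(m)$ with $m\ge3$, so $N^*=m$. When $m$ is even, put
$r=m/2$; statements involving $r$ are to be ignored when $m$ is odd. We use
the following standard facts (see~\cite{GP}).

For $i\in\Z$, let $\rho_i$ be the two-dimensional character that takes the
value $2\cos i\theta$ on the rotation through $\theta$ and vanishes on
reflections. Then $\rho_i=\rho_{m-i}$, and the irreducible characters are
the summands on the right in
\[
\rho_0=\chi_0+\epsilon,\qquad
\rho_i=\chi_i\quad(0<i<m/2),\qquad
\rho_r=\chi_r+\chi_r',
\]
where $\chi_0$ is trivial. We have $b_{\chi_i}=i$, $b_{\chi_r'}=r$, and
$R(\epsilon)=q^m$. The special characters are $\chi_0$, $\chi_1$, and
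$\epsilon$, and every other character lies in the family of $\chi_1$.

Fix a set $\cS\subset\Irr(W)$ containing the special characters. If $\cS$
contains exactly one of $\chi_r$ and $\chi_r'$, we say that we are in the
\emph{mixed case}, and we choose the labels so that $\chi_r'\in\cS$. Let
\[
0=d_0<1=d_1<\dots<d_N
\]
be the integers $i<m/2$ with $\chi_i\in\cS$. The class with Springer
representation $\chi_{d_k}$ is denoted $\cC_k$. We abbreviate
$\{\chi_i\mid s\le i\le t\}$ to $[s,t]$; this set is empty if $s>t$, and it
never contains $\chi_r'$.

\begin{thm}\label{thm:main}
There is a Springer correspondence for $\rI_2(m)$ with $\cS$ as its set of
Springer representations. In any such correspondence, each member of
$\cS\cap\{\chi_0,\chi_r,\chi_r',\epsilon\}$ forms a class by itself, and
there are integers $f_1\ge\dots\ge f_N\ge d_N$ such that
\begin{align*}
\cC_k&=[d_k,d_{k+1}-1]\cup[f_{k+1}+1,f_k]\qquad(1\le k<N),\\
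\cC_N&=\begin{cases}
[d_N,f_N]\cup\{\chi_r,\chi_r'\}
 &\text{if $m$ is even and $\chi_r,\chi_r'\notin\cS$,}\\
[d_N,f_N]&\text{otherwise.}
\end{cases}
\end{align*}
\begin{enumerate}
\item[(a)] Outside the mixed case, $f_k=\lfloor(m-1)/2\rfloor$ for all $k$,
and the correspondence is unique.
\item[(b)] In the mixed case, $f_1=r$, and every sequence
$r=f_1\ge\dots\ge f_N\ge d_N$ with $f_k-f_{k+1}\le d_{k+1}-d_k$ for
$1\le k<N$ occurs.
\item[(c)] More precisely, in the mixed case a sequence
$r=f_1\ge\dots\ge f_N\ge d_N$ occurs if and only if $k\mapsto d_k+f_k$ is
weakly increasing on the set
\[
K=\{k\mid 1\le k<N,\ f_k>f_{k+1}\}\cup\{N\}.
\]
\end{enumerate}
\end{thm}

Apart from the refinement~(c), this is \cite[Theorem~3.2]{AA}. When
$\chi_r,\chi_r'\in\cS$, uniqueness is understood up to the relative order
of $\{\chi_r\}$ and $\{\chi_r'\}$; we will see that both orders give the
same Green functions.

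\section{Proof of Theorem~\ref{thm:main}}
\label{sect:proof}

We first write out what it means to be harmonic. We then show that the
classes must have the stated form, and finally decide which partitions of
that form are Springer correspondences.

\subsection{The recurrence}

We have $\Delta=q^2-q\chi_1+\epsilon$, and
\[
\chi_1\rho_i=\rho_{i-1}+\rho_{i+1},\qquad \epsilon\rho_i=\rho_i,\qquad
\chi_1\chi_r=\chi_{r-1},\qquad \epsilon\chi_r=\chi_r'.
\]
So for $f=\rho_i$, $\chi_0$, $\chi_r$ respectively, the equation
$u(\Delta f)=0$ reads
\begin{align}
u(\rho_{i-1})+u(\rho_{i+1})&=(q+q^{-1})\,u(\rho_i),\label{eqn:rec}\\
u(\chi_1)&=q\,u(\chi_0)+q^{-1}u(\epsilon),\label{eqn:left}\\
u(\chi_{r-1})&=q\,u(\chi_r)+q^{-1}u(\chi_r').\label{eqn:right}
\end{align}
For $f=\chi_r'$, exchange $\chi_r$ and $\chi_r'$ in~\eqref{eqn:right}.
Equation~\eqref{eqn:rec} holds for $s<i<t$ exactly when $u(\rho_i)$ has the
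form $\alpha q^i+\beta q^{-i}$ for $s\le i\le t$, with $\alpha,\beta$
independent of $i$.

\subsection{Members of the classes}

Consider a Springer correspondence whose set of Springer representations is
$\cS$. By~(S1), the classes are ordered as
\begin{equation}\label{eqn:order}
\cC_0>\cC_1>\dots>\cC_N>\{\chi_r\},\{\chi_r'\}>\{\epsilon\},
\end{equation}
where $\{\chi_r\}$ and $\{\chi_r'\}$ appear only if the character in
question is in $\cS$. The classes below $\cC_N$ are indeed singletons,
because $\epsilon\in\cS$ is the only character with $b>m/2$.

For $1\le k\le N$, let $Z_k$ be the union of the classes $\le\cC_k$, and
let $U_k$ be its complement in $\Irr(W)$. We will show that
\begin{equation}\label{eqn:U}
U_k=\begin{cases}
[0,d_k-1]\cup[f_k+1,r]\ \text{ with }d_k\le f_k\le r
 &\text{in the mixed case,}\\
[0,d_k-1]&\text{otherwise.}
\end{cases}
\end{equation}
By~(S1), $Z_k$ contains $\chi_{d_k}$ and is disjoint from $[0,d_k-1]$. Call
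$Z_k$ \emph{split} if $m$ is even and $Z_k$ contains exactly one of
$\chi_r$ and $\chi_r'$.

\begin{lem}\label{lem:gap}
Let $\chi_s\in Z_k$ with $0<s<m/2$, and let $t>s$ be minimal such that
$\rho_t$ has a constituent in $Z_k$. Then $t=s+1$, unless $Z_k$ is split
and $t=r$.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:harm}, the columns of $P$ indexed by $Z_k$ are
harmonic on $U_k$. The $Z_k\times Z_k$ block of $P$ is triangular with
powers of $q$ on the diagonal, so it is invertible over $\Z[q,q^{-1}]$.
Hence some combination $u$ of these columns has entries in $\Z[q,q^{-1}]$,
equals $1$ at $\chi_s$, and vanishes on the rest of $Z_k$.

We have $t\le m-s$, since $\rho_{m-s}=\chi_s$. Outside the excluded case,
all constituents of $\rho_t$ therefore lie in $Z_k$, and $e=u(\rho_t)$ is
$0$ or $1$. For $s<i<t$, all constituents of $\rho_i$ lie in $U_k$,
so~\eqref{eqn:rec} holds. Solving it with end values $1$ and $e$, and
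writing $n=t-s$, we find
\[
u(\rho_{s+1})=\frac{q^{n-1}-q^{1-n}+e\,(q-q^{-1})}{q^n-q^{-n}} .
\]
If $n\ge2$, this is a nonzero rational function vanishing at both $0$ and
$\infty$, and so it is not a Laurent polynomial. Thus $n=1$.
\end{proof}

\begin{lem}\label{lem:sign}
If $m$ is even and $\chi_r,\chi_r'\notin\cS$, then $Z_N$ is not split.
\end{lem}

\begin{proof}
Suppose otherwise; by symmetry, say $\chi_r'\in\cC_N$ and $\chi_r\in U_N$.
Let $u$ be the column of $P$ indexed by $\chi_r'$, and let $s<r$ be maximal
with $\chi_s\in Z_N$. The identity
\[
u(\rho_{r-j})=q^ju(\chi_r)+q^{-j}u(\chi_r')
\]
holds trivially for $j=0$, by~\eqref{eqn:right} for $j=1$, and hence
by~\eqref{eqn:rec} for $0\le j\le r-s$. By~\eqref{eqn:shape},
$u(\rho_s)=0$ and $u(\chi_r')=q^{d_N}$. Thus $u(\chi_r)=-q^{d_N-2(r-s)}$,
contradicting~(S4).
\end{proof}

If $Z_k$ is not split, then Lemma~\ref{lem:gap}, applied in turn to
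$s=d_k,d_k+1,\dots$, gives $U_k=[0,d_k-1]$. This proves~\eqref{eqn:U}
outside the mixed case. Indeed, nothing is split when $m$ is odd. When $m$
is even, $Z_N$ is not split, by~\eqref{eqn:order} or Lemma~\ref{lem:sign};
so it contains both $\chi_r$ and $\chi_r'$, and so does every $Z_k$.

In the mixed case, $\chi_r'\in Z_k$ for all $k$. If $Z_k$ is not split,
then~\eqref{eqn:U} holds with $f_k=r$. If it is split, let $f_k<r$ be
maximal with $[d_k,f_k]\subset Z_k$. Lemma~\ref{lem:gap} with $s=f_k$
forces $t=r$, and~\eqref{eqn:U} holds again. The $f_k$ weakly decrease
because the $Z_k$ are nested, and $f_1=r$ because $\chi_r\in Z_1$ by~(S3).

Finally, $\cC_0=U_1$, $\cC_k=U_{k+1}\setminus U_k$ for $1\le k<N$, and
$\cC_N$ is $Z_N$ with the singleton classes below it removed.
So~\eqref{eqn:U} gives exactly the classes in the theorem.

\subsection{The matrix $P$}

Conversely, take the partition displayed in the theorem, with any sequence
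$r=f_1\ge\dots\ge f_N\ge d_N$ in the mixed case, and with
$f_k=\lfloor(m-1)/2\rfloor$ otherwise. Order it as in~\eqref{eqn:order},
and let $a_\cC$ be the minimum of $b$ on $\cC$. Then (S1)--(S3)
and~\eqref{eqn:U} hold, and $\cS$ is the set of Springer representations.
In the mixed case, $\chi_{f_k}\in\cC_k$ exactly when $k\in K$.

Let $P$ be the matrix with $P_{\psi,\psi}=q^{a(\psi)}$ whose only other
nonzero entries are the following (compare~\cite[\S3]{AA}):
\begin{align}
P_{\chi,\epsilon}&=R(\chi)&&\text{for $\chi\ne\epsilon$,}\label{eqn:P1}\\
P_{\chi_i,\psi}&=q^i
 &&\text{for $\psi\in\cS\setminus\{\epsilon\}$ and $0\le i<b_\psi$,}
 \label{eqn:P2}\\
P_{\chi_i,\chi_{f_k}}&=q^{d_k+f_k-i}
 &&\text{in the mixed case, for $k\in K$ and $f_k<i\le r$.}\label{eqn:P3}
\end{align}
It satisfies~\eqref{eqn:shape}, and we check the criterion of
Proposition~\ref{prop:harm}. The column indexed by $\epsilon$ is $R$, and
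$R(\Delta\chi)=p\langle\chi,\epsilon\rangle=0$ for $\chi\ne\epsilon$. Now
let $u$ be the column indexed by some $\psi\ne\epsilon$, and put
$a=a(\psi)$. The characters with support greater than $\supp\psi$ are of
three kinds.
\begin{itemize}
\item \emph{The members of $[0,a-1]$.} For $0\le i\le a$, we have
$u(\rho_i)=q^i$ if $\psi\in\cS$, and $u(\rho_i)=0$ otherwise. Also
$u(\epsilon)=0$. So $u$ is harmonic on $[0,a-1]$, by~\eqref{eqn:rec}
and~\eqref{eqn:left}.
\item \emph{The members of $[f_k+1,r]$, in the mixed case, when
$\psi\in\cC_k$ with $k\ge1$ and $f_k<r$.} For $f_k\le i\le r$, we have
$u(\rho_i)=q^{d_k+f_k-i}$ if $\psi=\chi_{f_k}$, and $u(\rho_i)=0$
otherwise. Also $u(\chi_r')=0$. So $u$ is harmonic on $[f_k+1,r]$,
by~\eqref{eqn:rec} and~\eqref{eqn:right}.
\item \emph{Possibly one of $\chi_r,\chi_r'$, when both are in $\cS$ and
$\psi$ is the other.} Here~\eqref{eqn:right} or its counterpart reads
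$q^{r-1}=q\cdot0+q^{-1}q^r$, which is true.
\end{itemize}
Hence $P$, together with $\Lambda=P^{-1}\Omega(P^t)^{-1}$, is the system of
Green functions of our datum.

\subsection{Integrality and divisibility}

The diagonal entries of $P$, and those in~\eqref{eqn:P1}
and~\eqref{eqn:P2}, satisfy $P_{\chi,\psi}\in q^{a(\chi)}\N[q]$, since
$b_\chi\ge a(\chi)$. In~\eqref{eqn:P3}, the range $f_k<i\le r$ is the union
of the nonempty ranges $f_{l+1}<i\le f_l$ for $l\in K$, $l<k$. On the range
indexed by $l$ we have $a(\chi_i)=d_l$, and the least exponent
in~\eqref{eqn:P3} is $d_k+f_k-f_l$. So the conditions on $P$ in (S4)
and~(S5) always hold outside the mixed case, and in the mixed case they
hold if and only if
\[
d_l+f_l\le d_k+f_k\qquad\text{for all $l<k$ in $K$.}
\]

When they hold, the condition on $\Lambda$ follows. To see this, let $D$ be
the diagonal matrix with entries $q^{a(\chi)}$. Then $Q=D^{-1}P$ is
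unitriangular over $\Z[q]$, so it is invertible over $\Z[q]$, and
\[
\Lambda=Q^{-1}\,(D^{-1}\Omega D^{-1})\,(Q^t)^{-1}.
\]
The middle factor also has entries in $\Z[q]$. Indeed, for
$\chi,\psi\ne\epsilon$ we have $a(\chi)+a(\psi)\le m$ and
$\omega_{\chi,\psi}=q^mR(\chi\psi\epsilon)\in q^m\Z[q]$, while
$\omega_{\chi,\epsilon}=q^mR(\chi)\in q^{m+b_\chi}\Z[q]$ for all $\chi$.

This proves (a) and~(c). The inequalities in~(b) say that $d_k+f_k$ is
weakly increasing on all of $\{1,\dots,N\}$, so (b) follows from~(c). They
hold for the constant sequence $f_k=r$, which gives existence in the mixed
case. \qed

\section{Maximal Springer correspondences}
\label{sect:max}

The inequalities in Theorem~\ref{thm:main}(b) appear in
\cite[Theorem~3.2]{AA} only as a sufficient condition, but they are
described as necessary at the start of \cite[\S5]{AA}. Part~(c) shows that
they are not.

\begin{example}\label{ex:ten}
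Take $m=10$ and $\cS=\{\chi_0,\chi_1,\chi_2,\chi_3,\chi_5',\epsilon\}$. For
$(f_1,f_2,f_3)=(5,3,3)$ we have $K=\{1,3\}$ and $d_1+f_1=d_3+f_3$. Thus
\[
\{\chi_0\}>\{\chi_1,\chi_4,\chi_5\}>\{\chi_2\}>\{\chi_3\}>\{\chi_5'\}
>\{\epsilon\}
\]
is a Springer correspondence, although $f_1-f_2>d_2-d_1$.
\end{example}

Achar and Aubert call a correspondence \emph{maximal} if it gives every
character the largest support that is possible for the given $\cS$. In the
mixed case this means, by~\eqref{eqn:U}, that every $f_k$ is as small as
possible. Their assertion that a maximal correspondence exists
\cite[Theorem~3.4]{AA} remains true, but with a different sequence. Only
the mixed case with $N\ge2$ needs an argument, and there one should take
\[
f_1=r,\qquad f_2=\dots=f_N=\max\{d_N,\ r+1-d_N\}.
\]
This sequence has $K=\{1,N\}$ and satisfies~(c). For any sequence $(f_k')$
satisfying~(c), the least element $l$ of its set $K$ has $f_l'=r$. Hence
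$d_N+f_N'\ge d_l+r\ge r+1$, and so $f_k'\ge f_N'\ge f_k$ for all $k\ge2$.
In particular, the correspondence of Example~\ref{ex:ten} is maximal,
whereas the recipe in~\cite{AA} gives $(5,4,3)$.

\end{document}
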